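\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\NR}{\mathcal N}
\newcommand{\G}{\mathcal G}
\newcommand{\Rio}{\mathcal R_{\mathrm{io}}}
\newcommand{\Rea}{\mathcal R_{\mathrm{ea}}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[Close returns are eventually independent]{The close returns of a typical quadratic map are eventually independent}
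\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for almost every non-regular quadratic map, the close returns of the critical point are those of an independent sequence. The normalised return distances can be coupled with independent uniform random variables so that the two sequences eventually agree below the level $n^{-\gamma}$, up to a negligible error. This holds for every $\gamma>1/2$ and fails for $\gamma=1/2$. The same is true for typical points of every Collet--Eckmann quadratic map and of the doubling map. We deduce an exact dichotomy for eventually always returning points, which answers a question of Kirsebom, Kunde and Persson, and the almost sure growth rate of the times of closest return. The method also gives the almost sure invariance principle along the critical orbit for almost every non-regular parameter.
\end{abstract}

\maketitle

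\section{Introduction}

Let $f$ be a map of a metric space that preserves a probability measure $\mu$, and let $(r_n)$ be a sequence of radii. Two sets record how fast points come back to themselves. The first is
\[
\Rio(r_n)=\{\,z: d(f^nz,z)<r_n\text{ for infinitely many }n\,\}.
\]
The second is the set of eventually always returning points,
\[
\Rea(r_n)=\{\,z: d_n(z)<r_n\text{ for all large }n\,\},\qquad d_n(z)=\min_{1\le k\le n}d(f^kz,z).
\]

For a chaotic map one expects the orbit of $z$ to fall around $z$ like an independent sample from $\mu$. If it did, the numbers $\mu(B(z,d(f^nz,z)))$ would be independent and uniformly distributed, and questions about $\Rio$, $\Rea$ and $d_n$ would have classical answers. The predictions of this model have so far been examined one at a time. We show that, for close returns, the model itself is correct.

Our main example is the quadratic family
\[
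f_a(x)=1-ax^2,\qquad x\in X=[-1,1],\quad a\in[1,2].
\]
Here the result also covers the critical point, whose returns govern the dynamics but about which ergodic theory says nothing.

\subsection{Known results about self-returning points}

The subject goes back to Boshernitzan \cite{Bos}. Kirsebom, Kunde and Persson \cite{KKP} improved his rate for mixing interval maps and proved a zero--one law for $\Rio$ for expanding toral endomorphisms. Such laws and their quantitative forms are now known for many systems; see \cite{HLSW,DFL} and the survey \cite{HLV}.

The set $\Rea$ is less well understood. For the doubling map, \cite[Theorem~F]{KKP} shows that it is null if $nr_n\to0$ and has full measure if $nr_n/\log n\to\infty$. That paper asks whether a dichotomy can be proved for any system. For targets with a fixed centre, an answer was given by Holland, Kirsebom, Kunde and Persson \cite{HKKP}. For self-returns, Holland and Todd \cite{HT} obtained distributional limit laws and almost sure bounds for $d_n$. Zhao \cite{Zhao} recently proved distributional limit theorems for the times of closest return of expanding Markov maps, and left their almost sure growth rate open.

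\subsection{Known results about the critical orbit}

Let $\NR\subset[1,2]$ be the set of \emph{non-regular} parameters, those for which $f_a$ has no attracting cycle. It has positive Lebesgue measure \cite{Jak}, and for almost every $a\in\NR$ there is an absolutely continuous invariant probability measure $\mu_a$ \cite{Lyu}. Avila and Moreira proved the following, the second part being a conjecture of Sinai.

\begin{theorem}[{\cite[Theorems A and B]{AM1}}]\label{thm:AM}
For almost every $a\in\NR$ the map $f_a$ is Collet--Eckmann, that is, $\liminf_n\frac1n\log|Df_a^n(1)|>0$, and
\[
\limsup_{n\to\infty}\frac{-\log|f_a^n(0)|}{\log n}=1.
\]
\end{theorem}

Bylund \cite{Byl} refined the second part, showing for instance that $|f_a^n(0)|<1/(n\log\log n)$ infinitely often.

In \cite{AM2}, Avila and Moreira proved that the critical orbit is equidistributed for $\mu_a$ for almost every $a\in\NR$. The fluctuations have been described only on special parameter sets. Following work of Schnellmann \cite{Sch} on piecewise expanding maps, Aspenberg, Baladi and Persson \cite{ABP} proved an almost sure invariance principle, with any error exponent greater than $2/5$, on certain sets of positive measure constructed near Misiurewicz parameters.

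\subsection{Outline of the paper}

Theorem~\ref{thm:iid} identifies the close returns with an independent sequence. From it we obtain the dichotomy for $\Rea$ (Theorem~\ref{thm:ea}) and the growth of the times of closest return (Theorem~\ref{thm:rec}). Behind these results is a principle that transfers almost sure laws from phase space to parameter space. It also yields the invariance principle on almost all of $\NR$ (Theorem~\ref{thm:asip}), and a law for arbitrary observations of long stretches of the critical orbit (Theorem~\ref{thm:win}).

\section{Main results}

We treat three settings together. In each, a random variable $t$ determines a map $f$, its absolutely continuous invariant probability measure $\mu$, and a point $z$.
\begin{enumerate}[label=(\Roman*)]
\item $t$ is uniformly distributed in $\NR$, $f=f_t$ and $z=0$.
\item $f=f_a$ is a fixed Collet--Eckmann map, and $z=t$ has law $\mu$.
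\item $f(x)=2x \bmod 1$ on the circle $X$, and $z=t$ has law $\mu=\Leb$.
\end{enumerate}
For a Collet--Eckmann map, the support of $\mu$ is a cycle of $p$ intervals, on each of which $g=f^p$ is mixing. Almost surely $z$ is interior to one of them, which we call $J$. Close returns therefore occur only at multiples of $p$. In setting (III) we take $p=1$ and $J=X$. Put
\[
\nu=p\,\mu|_J,\qquad F(r)=\nu(B(z,r)),\qquad Y_n=F(|g^nz-z|).
\]
We will see that the limit
\[
\rho(z)=\lim_{r\to0}\frac{\mu(B(z,r))}{2r}
\]
exists in $(0,\infty)$ almost surely. At a close return, $Y_n$ is thus asymptotic to $2p\rho(z)|g^nz-z|$.

\subsection*{Independence of close returns}

\begin{maintheorem}\label{thm:iid}
Let $\gamma>1/2$ and $A\ge1$. In each of the three settings, $t$ can be realised on a probability space together with independent random variables $U_1,U_2,\dots$, uniformly distributed in $[0,1]$, so that almost surely
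\begin{equation}\label{eq:iid}
\bigl|\min\{Y_n,n^{-\gamma}\}-\min\{U_n,n^{-\gamma}\}\bigr|\le n^{-A}\quad\text{for all large }n.
\end{equation}
For $\gamma=1/2$ this is impossible.
\end{maintheorem}

\begin{remark}
The closest returns up to time $n$ have size about $1/n$, far below the level $n^{-\gamma}$ when $\gamma<1$. Their almost sure behaviour can therefore be read off from $(U_n)$. As the simplest example, the Borel--Cantelli lemma for $(U_n)$ shows that, for non-increasing radii, almost surely $z\in\Rio(r_n)$ if and only if $\sum r_n=\infty$. (One first replaces $r_n$ by $\min\{r_n,n^{-4/5}\}$.)
\end{remark}

\subsection*{Eventually always returning points and closest returns}

\begin{maintheorem}\label{thm:ea}
Let $(r_n)$ be positive, non-increasing and tending to zero. In each of the three settings, almost surely and for every $s>0$, we have $z\in\Rea(sr_n)$ if and only if
\[
nr_n\to\infty\qquad\text{and}\qquad\sum_{n=1}^\infty r_n\,e^{-2\rho(z)s\,nr_n}<\infty .
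\]
\end{maintheorem}

\begin{remark}
Monotonicity is no restriction. If $r_n>0$ and $\inf r_n=0$, then $\Rea(r_n)=\Rea(\min_{k\le n}r_k)$, because $d_n$ is non-increasing. For the doubling map $\rho=1$, so Theorem~\ref{thm:ea} decides for every sequence whether $\Rea$ has measure zero or one. For almost every $a\in\NR$ it shows that
\[
\min_{1\le k\le n}|f_a^k(0)|<\frac{\log\log n+c\log\log\log n}{2\rho(0)\,n}\quad\text{for all large }n
\]
holds if and only if $c>2$.
\end{remark}

Let $q_1<q_2<\cdots$ be the times of closest return of $z$, that is, the integers $n\ge2$ with $d_n(z)<d_{n-1}(z)$. For a rotation these are the denominators of the convergents, so the next result is a counterpart of L\'evy's theorem on continued fractions.

\begin{maintheorem}\label{thm:rec}
In each of the three settings, almost surely
\[
\lim_{k\to\infty}q_k^{1/k}=e\qquad\text{and}\qquad\limsup_{k\to\infty}\frac{\log q_k-k}{\sqrt{2k\log\log k}}=1.
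\]
\end{maintheorem}

\subsection*{Other statistics of the critical orbit}

For a H\"older function $\varphi$ on $X$ and a Collet--Eckmann parameter $a$, let
\[
\sigma_a^2=\lim_{N\to\infty}\frac1N\int\Bigl(\sum_{n=1}^N\varphi\circ f_a^n-N\int\varphi\dd\mu_a\Bigr)^2\dd\mu_a .
\]

\begin{maintheorem}\label{thm:asip}
Let $\varphi$ be H\"older continuous. A parameter $a$, uniformly distributed in $\NR$, can be realised together with a standard Brownian motion $W$ so that almost surely, for every $\eps>0$,
\[
\sum_{n=1}^N\varphi(f_a^n(0))=N\int\varphi\dd\mu_a+\sigma_aW(N)+O(N^{3/8+\eps}).
\]
\end{maintheorem}

In particular, the critical orbit of almost every non-regular quadratic map obeys the law of the iterated logarithm.

\begin{defn}
Non-empty blocks of positive integers $I_k=\{u_k,\dots,v_k\}$ are \emph{separated} if $v_k/v_{k-1}\to1$ and $u_k-v_{k-1}\ge(\log v_k)^3$ for all large $k$.
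\end{defn}

\begin{maintheorem}\label{thm:win}
Let $(I_k)$ be separated and $A>0$. Let $\Phi_k\colon X^{I_k}\to[0,1]$ be $v_k^A$-Lipschitz for the supremum metric. In each of the three settings, almost surely the series
\[
\sum_k\Phi_k\bigl((g^nz)_{n\in I_k}\bigr)\qquad\text{and}\qquad\sum_k\int\Phi_k\bigl((g^ny)_{n\in I_k}\bigr)\dd\nu(y)
\]
either both converge, or both diverge and have asymptotically equal partial sums.
\end{maintheorem}

\subsection{Intuition and motivation for the main results}

Consider setting (I), and fix a set $E$ of Collet--Eckmann parameters with uniform constants. The difficulty is that $E$ is nowhere dense, and that nearby parameters may behave quite differently. The method of parameter exclusion \cite{BC,Byl,ABP} deals with this by following the unwanted parameters and estimating their measure. We do not follow them at all.

By Theorem~\ref{thm:AM} the critical orbit of $a\in E$ approaches $0$ only polynomially fast. As a result, at \emph{every} large time $n$, the map $b\mapsto f_b^n(0)$ sends an exponentially short interval $\omega\ni a$ almost affinely onto an interval of length $\exp(-\log^2n)$. During the next $o(n)$ steps, all maps $f_b$ with $b\in\omega$ are indistinguishable from $f_a$, whether $b$ is a good parameter or not. After $\log^3n$ of these steps, the mixing of the single map $f_a$ has spread the image according to the invariant measure. Given the past, the next stretch of the critical orbit is therefore a stationary orbit of $f_a$. This defines an auxiliary process for all parameters, which shadows the true orbit on $E$. The density of $E$ in $\omega$ never enters.

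Several tools are borrowed. The comparison of phase and parameter derivatives comes from Benedicks and Carleson \cite{BC} and from Tsujii \cite{Tsu}. Freezing the parameter on blocks, followed by Skorokhod embedding, is the strategy of \cite{Sch,ABP}. Coupling successive blocks with independent ones is an idea of Berkes and Philipp \cite{BP}, and Lemma~\ref{lem:poisson} adapts the replacement argument of Chazottes and Collet \cite{CC}.

\subsection{Structure of the paper}

Section~\ref{sec:CE} derives the uniform estimates that we need. Section~\ref{sec:transfer} contains the transference principle and the proof of Theorem~\ref{thm:win}. The other theorems are proved in Sections~\ref{sec:A}--\ref{sec:D}.

\section{Consequences of the Collet--Eckmann condition}\label{sec:CE}

We write $\|\cdot\|$ for the total variation norm, $|G|$ for the Lebesgue measure of a set $G$, and $\|\psi\|_{\Lip}$ for the sum of the supremum norm and the Lipschitz constant of $\psi$.

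Let $f=f_a$ be Collet--Eckmann and put $c_n=f^n(0)$. We use the following known facts. They hold with suitable constants $K\ge1$, $\lambda>1$, $\delta\in(0,1/4]$ and $\theta\in(0,1)$.
\begin{enumerate}[label=(F\arabic*)]
\item For $x\in X$ and $n\ge0$, every component of $f^{-n}(B(x,\delta))$ in $\R$ has length at most $K\lambda^{-n}$. This is the exponential shrinking property \cite{PRS} of the complex polynomial $f$, whose Julia set contains $X$.
\item There is a unique absolutely continuous invariant probability measure $\mu$, and $\mu(G)\le K|G|^{1/2}$ for all Borel sets $G$ \cite{NvS}. Its support is a cycle of $p$ intervals with disjoint interiors, one of which has $0$ in its interior. Its density is at least $1/K$ on the support \cite{Kel}.
\item If $J$ is one of these intervals, $g=f^p$ and $\nu=p\mu|_J$, then
\[
\Bigl\|g^n_*(\psi\nu)-\Bigl(\int\psi\dd\nu\Bigr)\nu\Bigr\|\le K\theta^n\|\psi\|_{\Lip}.
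\]
See \cite{KN,You} and, for this form, \cite[Corollary~A]{RL}. The latter applies to the interval containing $0$, and iterates of $f$ carry the estimate to the other intervals.
\item The limit $\lim_n\partial_af_a^n(0)/Df_a^{n-1}(1)$ exists and is not zero \cite{Tsu,Lev}.
\end{enumerate}
Below, $C$ and the implied constants depend only on $p$ and on the constants in (F1)--(F3), and later on the number $K$ in Definition~\ref{def:good}. We increase $\theta<1$ when convenient.

\subsection{The invariant density}

\begin{lemma}\label{lem:density}
Let $V\subset J$ be an open interval with $|V|\le\delta$ that contains none of $c_1,\dots,c_k$. On the middle third of $V$ we have $\nu=h\Leb+\nu'$, where $\nu'$ is a positive measure of mass at most $C\lambda^{-k/2}$, and $0\le h(x)\le e^{6|x-y|/|V|}h(y)$ for all $x,y$.
\end{lemma}

\begin{proof}
Let $m$ be normalised Lebesgue measure on $J$. By (F2) we have $m\le C\nu$, and so $g^n_*m\to\nu$ weakly by (F3). We sort the components $W$ of $g^{-n}V$ that meet $J$ into three classes.

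At most two components contain an endpoint of $J$. Their length tends to zero with $n$ by (F1).

If $W$ contains a critical point of $f^{pn}$, then $0\in f^{pn-j}W$ for some $1\le j\le pn$. Hence $c_j\in V$, so that $j>k$, and $f^{pn-j}W\subset[-K\lambda^{-j},K\lambda^{-j}]$. By invariance and (F2), these components have total $m$-measure at most $C\sum_{j>k}\lambda^{-j/2}$.

Every other $W$ lies in $J$ and is the image of an inverse branch $\psi$ defined on all of $V$. Since $f$ has negative Schwarzian derivative, the positive function $|\psi'|^{-1/2}$ is concave. Thus $|(\log|\psi'|)'|\le6/|V|$ on the middle third of $V$. These components contribute to $g^n_*m$ a density $h_n=|J|^{-1}\sum_\psi|\psi'|$, which satisfies the inequality claimed for $h$ and has integral at most $1$. Let $h$ be a uniform limit of a subsequence of $(h_n)$ on the middle third.
\end{proof}

\begin{lemma}\label{lem:mixing}
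For every interval $V\subset J$ and every $n\ge0$,
\[
\bigl\|g^n_*(\nu|_V)-\nu(V)\nu\bigr\|+\bigl\|g^n_*(\Leb|_V)-|V|\nu\bigr\|\le C\theta^n.
\]
\end{lemma}

\begin{proof}
By (F2), the indicator of $V$ is within $Cs^{1/2}$ in $L^1(\nu)$ of a function with Lipschitz norm $C/s$. Taking $s=\theta^{n/2}$ in (F3) bounds the first term.

For the second term, let $s$ be small and divide $J$ into equal intervals $Q$ of length between $s$ and $2s$. Put $\rho_Q=\nu(Q)/|Q|\ge1/C$, and choose $k\le C\log(1/s)$ with $\lambda^{-k/2}\le s^2$. If $Q$ is at distance at least $3\sqrt s$ from $\{c_1,\dots,c_k\}\cup\partial J$, then Lemma~\ref{lem:density}, applied to the concentric interval of length $4\sqrt s$, gives
\[
\bigl\|\nu|_Q-\rho_Q\Leb|_Q\bigr\|\le C\bigl(\sqrt s\,\nu(Q)+s^2\bigr).
\]
The remaining $Q$ have total length at most $Ck\sqrt s$, and hence total $\nu$-measure at most $Cs^{1/5}$. It follows that
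\[
\Bigl\|\Leb|_V-\sum_Q\rho_Q^{-1}\nu|_{V\cap Q}\Bigr\|\le Cs^{1/5}.
\]
Applying the bound for the first term to each $V\cap Q$, we see that the second term is at most $C(s^{1/5}+\theta^n/s)$. Take $s=\theta^{n/2}$.
\end{proof}

\subsection{Slowly recurrent orbits}

\begin{defn}\label{def:good}
A pair $(a,z)$ is \emph{$K$-good} if $f=f_a$ is Collet--Eckmann and the following hold.
\begin{enumerate}[label=(\roman*)]
\item $p\le K$, and (F1)--(F3) hold with this $K$ and with $\lambda-1=\delta=1-\theta=1/K$, where $K\ge4$.
\item The ball $B(z,1/K)$ lies in an interval $J$ of the cycle, and so does $B(g^iz,1/K)$ for some $1\le i\le K$. Either $z=0$ or $|z|\ge1/K$.
\item $\min\{|f^nz|,\,|f^nz-z|,\,|c_n-z|\}\ge n^{-3}/K$ for all $n\ge1$.
\end{enumerate}
\end{defn}

\begin{lemma}\label{lem:aegood}
In settings \textup{(I)} and \textup{(II)}, almost surely $(a,z)$ is $K$-good for some $K$.
\end{lemma}

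\begin{proof}
In setting (I), Theorem~\ref{thm:AM} gives (iii). It also shows that the critical orbit is infinite, so that some $g^i(0)$ with $i\ge1$ is interior to $J$.

In setting (II), property (ii) is clear. The first and third bounds in (iii) follow from (F2) and the Borel--Cantelli lemma. For the second bound, only multiples of $p$ matter. Divide $J$ into intervals $Q$ of length between $r$ and $2r$. By Lemma~\ref{lem:mixing} and (F2),
\[
\nu\{x:|g^jx-x|<r\}\le\sum_Q\nu\bigl(Q\cap g^{-j}(3Q)\bigr)\le C(r^{1/2}+\theta^j/r).
\]
This is summable for $r=j^{-3}$, and periodic points form a null set.
\end{proof}

Fix a $K$-good pair, and put $x_n=f^nz$ and $P_n=Df^{n-1}(x_1)$.

\begin{lemma}\label{lem:expand}
There is $L_0=L_0(K)$ such that for $n\ge2$ and $0\le j<n$, the map $f^j$ sends an interval $W_j\ni x_{n-j}$ with $|W_j|\le\lambda^{-j}$ diffeomorphically onto $B(x_n,n^{-L_0})$, and
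\begin{equation}\label{eq:expand}
|P_n|\ge n^{-L_0}\lambda^{j}|P_{n-j}|.
\end{equation}
\end{lemma}

\begin{proof}
Let $x\in X$ and $s\le\delta$, and let $i$ be the largest integer with $5^is\le\delta$. Then $f^iB(x,s)\subset B(f^ix,\delta)$. By (F1), the components of $f^{-j}B(x,s)$ have length at most $K\lambda^{-i-j}\le C\lambda^{-j}s^\alpha$, where $\alpha=\log\lambda/\log5$.

Take $s=n^{-L_0}$, with $L_0$ so large that $s\le\delta$ and $Cs^\alpha\le n^{-3}/(2K)$ for all $n\ge2$. Let $W_j$ be the component of $f^{-j}B(x_n,s)$ containing $x_{n-j}$. By (iii), $W_j$ is at distance at least $n^{-3}/(2K)\ge\lambda^j|W_j|$ from $0$. So $f^j\colon W_j\to B(x_n,s)$ is a diffeomorphism with distortion at most $\exp\sum_i\lambda^{-i}$. Hence $|Df^j(x_{n-j})|\ge s\lambda^j/C$. Increasing $L_0$ absorbs the constant.
\end{proof}

We now vary both the parameter and the point. For $(b,w)\in[1,2]\times X$, put $x_j(b,w)=f_b^{j-1}(w)$ and $P_j(b,w)=\partial_wx_j(b,w)$. Differentiating the recursion gives
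\[
\partial_bx_j(b,w)=P_j(b,w)S_j(b,w),\qquad S_j(b,w)=-\sum_{i=1}^{j-1}\frac{x_i(b,w)^2}{P_{i+1}(b,w)},
\]
whenever the denominators do not vanish. When the arguments are omitted, they are $(a,x_1)$. By \eqref{eq:expand} we have $\sum_j|P_j|^{-1}\le C$, and so $|S_j|\le C$.

\begin{lemma}\label{lem:perturb}
There is $L_1=L_1(K)$ with the following property. Let $M\ge2$, $1\le n\le M$ and $\eta\le M^{-L_1}$. If $|b-a|+|w-x_1|\le\eta/|P_n|$, then for $1\le j\le n$,
\[
|x_j(b,w)-x_j|+\Bigl|\frac{P_j(b,w)}{P_j}-1\Bigr|+|S_j(b,w)-S_j|\le\tfrac12\eta M^{L_1}.
\]
\end{lemma}

\begin{proof}
Move along the segment from $(a,x_1)$ to $(b,w)$ for as long as $|P_j(\cdot)/P_j-1|\le1/2$ for all $j\le n$. On this part of the segment $|S_j(\cdot)|\le C$, so the gradient of $x_j(\cdot)$ is at most $C|P_j|$. By \eqref{eq:expand},
\[
|x_j(\cdot)-x_j|\le C\eta|P_j|/|P_n|\le C\eta M^{L_0}\lambda^{j-n}.
\]
With (iii) this gives
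\[
n|b-a|+\sum_{i<n}\frac{|x_i(\cdot)-x_i|}{|x_i|}\le C\eta M^{L_0+3}.
\]
Since $P_j(b,w)=\prod_{i<j}(-2b\,x_i(b,w))$, it follows that $P_j(\cdot)/P_j=1+O(\eta M^{L_0+3})$. For large $L_1$ the error is less than $1/4$, so we can move all the way to $(b,w)$. The estimate for $S_j$ follows from the other two and from $\sum|P_i|^{-1}\le C$.
\end{proof}

\begin{lemma}\label{lem:ball}
The limit $\rho(z)$ exists, $C^{-1}\le\rho(z)\le C$, and for $r\le1/2$,
\[
F(r)=2p\rho(z)r\,(1+O(r^{1/2})).
\]
Moreover, with $B=B(z,r)$, we have for all $j\ge1$
\[
\nu(B\cap g^{-j}B)\le Cr^2(\log(1/r))^{L_1+4}.
\]
\end{lemma}

\begin{proof}
We may assume that $r$ is small in terms of $K$. Put $k=\lfloor r^{-1/6}\rfloor$. By (ii) and (iii), Lemma~\ref{lem:density} applies to $V=B(z,k^{-3}/K)$, whose length is comparable to $r^{1/2}$. Hence
\begin{equation}\label{eq:local}
\nu=h\Leb+\nu'\ \text{ on }B,\qquad h=h(z)(1+O(r^{1/2})),\qquad\|\nu'\|\le Cr^2.
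\end{equation}
The function $\bar F(r)=F(r)/2r$ is at least $1/C$ by (F2). So \eqref{eq:local} gives $\bar F(r')/\bar F(r)=1+O(r^{1/2})$ for $r/2\le r'\le r$. Multiplying over dyadic scales proves the first assertion. It also shows that $h\le C$ on $B$.

If $j\ge C_1\log(1/r)$ with $C_1$ large, the second assertion follows from Lemma~\ref{lem:mixing}. Suppose then that $\ell=pj\le M:=\lceil pC_1\log(1/r)\rceil$, and put $\eta=M^{-L_1-4}$. By \eqref{eq:local}, it is enough to show that
\begin{equation}\label{eq:annulus}
|Q\cap f^{-\ell}B|\le C|Q|\,r/\eta
\end{equation}
for each of the intervals $Q=z\pm[2^{-i-1}r,2^{-i}r]$, $i\ge0$. Since $z=0$ or $|z|\ge1/K$, the map $f$ has bounded distortion on $Q$, and the number $s=\sup_Q|f-x_1|$ satisfies $s\le C|fQ|$. Also $s\le4r\le\eta$.

Suppose first that $s|P_\ell|\le\eta$. By Lemma~\ref{lem:perturb}, $f^\ell Q$ lies within $M^{-4}$ of $x_\ell$. Since $|x_\ell-z|\ge M^{-3}/K>M^{-4}+r$, the left side of \eqref{eq:annulus} vanishes.

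Otherwise, as $|P_{i+1}|\le4|P_i|$, there is $n<\ell$ with $\eta/4\le s|P_n|\le\eta$. By Lemma~\ref{lem:perturb}, $f^n$ has bounded distortion on $Q$ and $|f^nQ|\ge\eta/C$. The interval $f^nQ$ lies in the support of $\mu$, so by (F2) and invariance
\[
|Q\cap f^{-\ell}B|\le\frac{C|Q|}{\eta}\,|f^nQ\cap f^{-(\ell-n)}B|\le\frac{C|Q|}{\eta}\,\mu(B).
\]
This proves \eqref{eq:annulus}.
\end{proof}

\subsection{Uniform sets}

Let $T$ be $[1,2]$, $[-1,1]$ or $[0,1]$ in settings (I), (II) and (III) respectively. We indicate dependence on $t$ by a subscript. Given an integer $p$, we define $g_t$ as the $p$-th iterate of the map at \emph{every} $t\in T$, and put
\[
\xi_n(t)=g_t^n(z_t),\qquad\Delta_n(t)=|\xi_n'(t)|.
\]

\begin{prop}\label{prop:uniform}
In each setting, $t$ almost surely belongs to one of countably many Borel sets $E\subset T$ of the following kind. The period $p$ is constant on $E$, and there are constants $C,L\ge1$, $\lambda>1$ and $\theta,\beta\in(0,1)$ such that for all $t\in E$:
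\begin{enumerate}[label=\textup{(P\arabic*)}]
\item $\nu_t(G)\le C|G|^{1/2}$ for Borel sets $G$, and the conclusion of Lemma~\ref{lem:mixing} holds.
\item The conclusions of Lemma~\ref{lem:ball} hold, with exponent $L$.
\item For $n\ge C$ and $1\le j\le n$,
\[
\Delta_n(t)\ge\lambda^n,\qquad\Delta_n(t)\ge n^{-L}\lambda^{n-j}\Delta_j(t),\qquad B(\xi_n(t),n^{-L})\subset J_t.
\]
If also $\eta\le n^{-L}$, $s\in T$ and $|s-t|\le\eta/\Delta_n(t)$, then
\[
|\xi_n'(s)/\xi_n'(t)-1|\le\eta n^L,\qquad|\xi_j(s)-\xi_j(t)|\le\eta n^L.
\]
\item $|\int\psi\dd\nu_s-\int\psi\dd\nu_t|\le C\|\psi\|_{\Lip}|s-t|^\beta$ for all $s\in E$.
\end{enumerate}
\end{prop}

\begin{proof}
In setting (I), let $E$ consist of the $t$ with a given period for which $(t,0)$ is $K$-good and $|S_n|\ge1/K$ for all $n\ge K$. In setting (II), let $E$ consist of the $t$ in a given interval of the cycle for which $(a,t)$ is $K$-good. These sets cover almost all $t$, by Lemma~\ref{lem:aegood} and (F4). They are Borel, since $\mu_a$ depends measurably on $a$ and each condition can be tested on a countable family. Properties (P1) and (P2) have been proved.

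In setting (I) we have $\xi_n'(s)=P_{pn}(s,1)S_{pn}(s,1)$, and in setting (II) we have $\xi_n'(s)=-2as\,P_{pn}(a,f(s))$. In both cases $\Delta_n(t)\le C|P_{pn}|$ for all $n$, and $\Delta_n(t)\ge|P_{pn}|/C$ for $n\ge K$. So the estimates in (P3) follow from \eqref{eq:expand} and Lemma~\ref{lem:perturb}, after decreasing $\lambda$ and increasing $L$. For the inclusion, take $i$ as in (ii). By Lemma~\ref{lem:expand}, $B(\xi_n(t),(pn)^{-L_0})$ is the image under $g^{n-i}$ of an exponentially short interval containing $g^iz$. This interval lies in $J$ when $n$ is large.

Property (P4) is trivial in setting (II). In setting (I),
\begin{equation}\label{eq:freeze}
|g_s^n(x)-g_t^n(x)|\le5^{pn}|s-t|\qquad(x\in X,\ s,t\in T).
\end{equation}
Apply Lemma~\ref{lem:mixing} to $V=B(0,1/K)$ for both maps. This bounds the left side of (P4) by $C\|\psi\|_{\Lip}(\theta^n+5^{pn}|s-t|)$, and we optimise in $n$.

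In setting (III), let $E$ be the set of $t$ with $|f^jt-t|\ge j^{-3}/K$ for all $j\ge1$. Only the estimate for $B\cap f^{-j}B$ needs comment. This set has measure at most $4r^2+4r2^{-j}$, which suffices if $2^{-j}\le r$. If $2^{-j}>r$ and the set is not empty, then $j^{-3}/K\le(2^j+1)r$. Hence $2^{-j}\le Cr\log^3(1/r)$.
\end{proof}

\section{A transference principle}\label{sec:transfer}

Fix a non-empty set $E$ as in Proposition~\ref{prop:uniform}. Constants may now depend on $E$. We call a sequence indexed by $k$ \emph{negligible} if it is $O(v_k^{-A})$ for every $A$.

\begin{prop}\label{prop:transfer}
Let $(I_k)$ be separated. There is a probability space carrying a variable $t$, uniformly distributed in $T$, and, for all large $k$, increasing $\sigma$-algebras $\G_k$ and random variables $t_k\in E$ and $y_k\in X$ with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
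\item $t_k$ is $\G_k$-measurable and takes finitely many values, $y_k$ is $\G_{k+1}$-measurable, and the conditional law of $y_k$ given $\G_k$ is $\nu_{t_k}$.
\item Almost surely on the event $\{t\in E\}$, we have $|t_k-t|\le\lambda^{-v_k/2}$ for large $k$, and the sequence
\[
\max_{n\in I_k}\bigl|\xi_n(t)-g_{t_k}^{\,n-u_k}(y_k)\bigr|
\]
is negligible.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\eta_n=\exp(-(\log n)^2)$. Throughout, $k$ is large and $n=v_{k-1}$.

\emph{Partitions.} Let $\mathcal P_k$ consist of the maximal dyadic subintervals $\omega$ of $T$ such that
\begin{equation}\label{eq:small}
|\omega|\,\Delta_n(s)\le\eta_n\quad\text{for all }s\in\omega\cap E.
\end{equation}
This condition passes to subintervals, and $\Delta_n$ is bounded, so $\mathcal P_k$ is a finite partition of $T$. By (P3) and separation, $\Delta_{v_k}\ge\Delta_{v_{k-1}}$ on $E$. Hence $\mathcal P_{k+1}$ refines $\mathcal P_k$.

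If $\omega\in\mathcal P_k$ meets $E$, choose $t_\omega\in\omega\cap E$. Otherwise let $t_\omega$ be any point of $E$.

\emph{Equidistribution on one interval.} Suppose that $\omega$ meets $E$. By maximality, the dyadic parent of $\omega$ contains a point $s\in E$ with $2|\omega|\Delta_n(s)>\eta_n$. As $|s-t_\omega|\le2\eta_n/\Delta_n(t_\omega)$, property (P3) gives $\Delta_n(s)\le2\Delta_n(t_\omega)$. Therefore
\[
\eta_n/4\le|\omega|\,\Delta_n(t_\omega)\le\eta_n .
\]
By (P3) again, $\xi_n$ maps $\omega$ diffeomorphically onto an interval $V\subset J_{t_\omega}$ with $|V|\ge\eta_n/8$. The image of normalised Lebesgue measure on $\omega$ has density $|V|^{-1}(1+O(\eta_nn^L))$. Define
\[
\Psi_\omega(s)=g_{t_\omega}^{\,u_k-n}(\xi_n(s)),\qquad s\in\omega.
\]
If $s$ is uniform in $\omega$, then by (P1) the law of $\Psi_\omega(s)$ differs in norm from $\nu_{t_\omega}$ by at most
\[
\eps_k=C\bigl(\eta_nn^L+\theta^{u_k-n}/\eta_n\bigr).
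\]
Since $u_k-n\ge(\log v_k)^3$, the sequence $\eps_k$ is negligible, and hence summable.

Next, $|\omega|\le\lambda^{-n}$ and $v_k-n=o(v_k)$. So for \emph{all} $s\in\omega$ and $j\in I_k$, inequality \eqref{eq:freeze} gives
\begin{equation}\label{eq:frozen}
\bigl|\xi_j(s)-g_{t_\omega}^{\,j-u_k}(\Psi_\omega(s))\bigr|\le5^{p(v_k-n)}\lambda^{-n}\le\lambda^{-v_k/2}.
\end{equation}
In settings (II) and (III) the left side is zero.

\emph{Coupling.} Take a random pair $(s,y)$, with $s$ uniform in $\omega$ and $y$ of law $\nu_{t_\omega}$, such that $\PP(y\ne\Psi_\omega(s))\le\eps_k$. For $\omega'\in\mathcal P_{k+1}$ contained in $\omega$, let $\kappa_{\omega'}$ be the law of $y$ conditioned on $s\in\omega'$. Then
\begin{equation}\label{eq:kappa}
\sum_{\omega'\subset\omega}\frac{|\omega'|}{|\omega|}\kappa_{\omega'}=\nu_{t_\omega},\qquad
\sum_{\omega'\subset\omega}\frac{|\omega'|}{|\omega|}\kappa_{\omega'}\bigl(X\setminus\Psi_\omega(\omega')\bigr)\le\eps_k.
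\end{equation}
If $\omega$ does not meet $E$, we simply put $\kappa_{\omega'}=\nu_{t_\omega}$.

Now let $t$ be uniform in $T$, let $\omega_k\in\mathcal P_k$ be the interval containing it, and put $t_k=t_{\omega_k}$. Take independent uniform variables $w_k$, independent of $t$. Define $y_k$ as a function of $(\omega_{k+1},w_k)$ whose conditional law given $\omega_{k+1}$ is $\kappa_{\omega_{k+1}}$. Let $\G_k$ be generated by $\omega_k$ and the $w_i$ with $i<k$. Given $\G_k$, the point $t$ is uniform in $\omega_k$. Hence (a) follows from the first part of \eqref{eq:kappa}.

By the second part of \eqref{eq:kappa} and the Borel--Cantelli lemma, the following holds almost surely on $\{t\in E\}$: for all large $k$ there is $s\in\omega_{k+1}$ with $y_k=\Psi_{\omega_k}(s)$. By \eqref{eq:small} we have $|s-t|\le\eta_{v_k}/\Delta_{v_k}(t)$. So (P3) gives $|\xi_j(s)-\xi_j(t)|\le\eta_{v_k}v_k^L$ for $j\in I_k$. Together with \eqref{eq:frozen} and $|t_k-t|\le|\omega_k|\le\lambda^{-v_{k-1}}$, this proves (b).
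\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:win}]
It suffices to consider $t\in E$. Let $e_k(t)$ be the $k$-th term of the second series. In the setting of Proposition~\ref{prop:transfer}, put
\[
X_k=\Phi_k\bigl((g_{t_k}^{\,n-u_k}y_k)_{n\in I_k}\bigr).
\]
By (a) and invariance, $\EE(X_k\mid\G_k)=e_k(t_k)$. The conditional variance of $X_k$ is at most $e_k(t_k)$. By the martingale convergence theorem and strong law \cite[Chapter~2]{HH}, almost surely $\sum X_k$ and $\sum e_k(t_k)$ either both converge, or both diverge with asymptotically equal partial sums.

By (b), $X_k$ differs negligibly from the $k$-th term of the first series on $\{t\in E\}$. By (P4) and \eqref{eq:freeze},
\[
|e_k(t_k)-e_k(t)|\le Cv_k^A5^{p|I_k|}|t_k-t|^\beta,
\]
which is also negligible.
\end{proof}

The next lemma combines couplings constructed on different sets $E$.

\begin{lemma}\label{lem:patch}
Let $\pi$ be a probability measure on a Polish space $\Omega$. Let $\Gamma\subset T\times\Omega^\N$ be a Borel set that is invariant under changes of finitely many coordinates in $\Omega^\N$. Let $m\ll\Leb$ be a probability measure carried by a countable union of Borel sets $E\subset T$. Suppose that for each $E$ there is a random pair $(t,U)$, with $t$ uniform in $T$ and $U$ of law $\pi^\N$, that belongs to $\Gamma$ almost surely on $\{t\in E\}$. Then there is a random pair with marginals $m$ and $\pi^\N$ that belongs to $\Gamma$ almost surely.
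\end{lemma}

\begin{proof}
Make the sets $E$ disjoint. Multiply the law of each pair by the density of $m|_E$ with respect to the uniform law on $T$, and add the results. This gives a pair $(t,U')\in\Gamma$ in which $t$ has law $m$ and the law of $U'$ is absolutely continuous with respect to $\pi^\N$. By Kolmogorov's zero--one law, the law of $U'$ agrees with $\pi^\N$ on the tail $\sigma$-algebra. Goldstein's theorem \cite{Gol} states that two laws which agree on the tail $\sigma$-algebra can be coupled so that the sequences eventually coincide. So, after extending the space, there is $U$ of law $\pi^\N$ with $U_n=U_n'$ for all large $n$.
\end{proof}

\section{Proof of Theorem~\ref{thm:iid}}\label{sec:A}

\subsection{One stationary block}

Given a small $w>0$ and $M\in\N$, divide $[0,w]$ into $M$ equal intervals. Define $Z\colon[0,1]\to\{0,\dots,M\}$ by $Z=j$ on the $j$-th interval and $Z=0$ on $(w,1]$.

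\begin{lemma}\label{lem:poisson}
Let $t\in E$, let $y$ have law $\nu_t$, and put $Z_i=Z(F_t(|g_t^iy-z_t|))$. Let $U_i$ be independent and uniform in $[0,1]$. For all $\ell,q\in\N$, the laws of $(Z_i)_{0\le i<\ell}$ and $(Z(U_i))_{0\le i<\ell}$ differ in norm by at most
\[
C\ell\bigl(qw^2(\log(1/w))^L+M\theta^q\bigr).
\]
\end{lemma}

\begin{proof}
Since $F_t$ is continuous, $F_t(|y-z_t|)$ is uniform. So each $Z_i$ has the right law. We make the coordinates independent one at a time, starting from the left. By stationarity, each step costs at most the distance between the law of $(Z_0,\mathbf Z)$ and the product of its two marginals, where $\mathbf Z=(Z_1,\dots,Z_i)$ for some $i<\ell$. This distance is at most
\begin{equation}\label{eq:step}
2\sum_{j=1}^M\bigl\|\PP(Z_0=j,\,\mathbf Z\in\cdot)-\PP(Z_0=j)\,\PP(\mathbf Z\in\cdot)\bigr\|,
\end{equation}
because the signed measure for $j=0$ is minus the sum of the others.

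Let $\mathbf Z'$ be $\mathbf Z$ with the coordinates of index less than $q$ replaced by $0$. By (P2), the set $\{Z_0\neq0\}$ lies in $B(z_t,Cw)$. So replacing $\mathbf Z$ by $\mathbf Z'$ changes \eqref{eq:step} by at most
\[
C\sum_{1\le i'<q}\bigl(\PP(Z_0\ne0,\,Z_{i'}\ne0)+w^2\bigr)\le Cqw^2(\log(1/w))^L.
\]
Finally, $\mathbf Z'$ is a function of $g_t^qy$, and $\{Z_0=j\}$ is a union of two intervals for $j\geq1$. By (P1), each term in \eqref{eq:step} is at most $C\theta^q$ after the replacement.
\end{proof}

\subsection{The coupling}

By Lemma~\ref{lem:patch}, it suffices to obtain \eqref{eq:iid} on $\{t\in E\}$ with $t$ uniform in $T$. For large $k$, put
\[
v_k=k^2,\qquad u_k=v_{k-1}+\lceil(3\log k)^3\rceil,\qquad w_k=2(k-1)^{-2\gamma}.
\]
Then $w_k\ge2n^{-\gamma}$ for $v_{k-1}<n\le v_k$. The blocks $I_k=\{u_k,\dots,v_k\}$ are separated, and so are the gaps $H_k=\{v_{k-1}+1,\dots,u_k-1\}$.

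Apply Proposition~\ref{prop:transfer} to either family. For $n$ in the $k$-th block of that family, let $\hat Y_n$ be the value of $F_{t_k}(|\cdot-z_{t_k}|)$ at the point that approximates $\xi_n(t)$ in (b). By (a), each $\hat Y_n$ is uniformly distributed.

By (P1), the functions $F_t$ are uniformly H\"older. Approximating indicators of intervals by Lipschitz functions in (P4), we find $\beta'>0$ such that $\sup_r|F_s(r)-F_t(r)|\le C|s-t|^{\beta'}$ for $s,t\in E$. Hence (b) shows that
\begin{equation}\label{eq:hat}
Y_n-\hat Y_n\ \text{ is negligible, almost surely on }\{t\in E\}.
\end{equation}

Consider the gaps first. Since $2\gamma>1$, we have $\sum_k|H_k|w_k<\infty$. By the Borel--Cantelli lemma and \eqref{eq:hat}, for almost every $t\in E$ we have $Y_n\ge n^{-\gamma}$ for all large $n$ in the gaps. This is a statement about $t$ alone. The same inequality holds almost surely for any sequence of uniform variables $U_n$. So \eqref{eq:iid} will hold in the gaps, however the $U_n$ are chosen.

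Now consider the blocks $I_k$. Let $Z^{(k)}$ be the function $Z$ with $w=w_k$ and $M=\lceil k^{2A}\rceil$. Let $\pi_k$ be the law of $(Z^{(k)}(U_n))_{n\in I_k}$ for independent uniform $U_n$, and put
\[
\mathbf Z_k=\bigl(Z^{(k)}(\hat Y_n)\bigr)_{n\in I_k}.
\]
By (a) and Lemma~\ref{lem:poisson} with $q=\lceil(\log k)^2\rceil$, the conditional law of $\mathbf Z_k$ given $\G_k$ differs from $\pi_k$ by at most
\[
\eps_k'=Ck\bigl(k^{-4\gamma}(\log k)^{L+2}+k^{2A}\theta^{(\log k)^2}\bigr).
\]
This is summable because $\gamma>1/2$.

Adjoin a new independent uniform variable for each $k$. Let $\G_k'$ be generated by $\G_k$ and the new variables of index less than $k$. Conditioning on $\G_k'$ in place of $\G_k$ does not change the law of $\mathbf Z_k$. Using the $k$-th new variable for a maximal coupling, we obtain a $\G'_{k+1}$-measurable vector $\mathbf Z_k^*$ whose conditional law given $\G_k'$ is $\pi_k$, with $\PP(\mathbf Z_k^*\ne\mathbf Z_k)\le\eps_k'$. The vectors $\mathbf Z_k^*$ are then independent, and almost surely $\mathbf Z_k^*=\mathbf Z_k$ for large $k$.

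Given all these variables, choose the $U_n$ independently as follows. For $n\in I_k$, let $U_n$ be uniform in the level set of $Z^{(k)}$ prescribed by $\mathbf Z_k^*$. For all other $n$, let $U_n$ be uniform in $[0,1]$. Then $(U_n)$ is an independent uniform sequence. For large $k$ and $n\in I_k$, either $U_n$ and $\hat Y_n$ both exceed $w_k$, or they differ by at most $w_kk^{-2A}=o(n^{-A})$. With \eqref{eq:hat}, this proves \eqref{eq:iid}.

\subsection{The exponent $1/2$}

By the second Borel--Cantelli lemma, applied along even $n$, almost surely $U_n$ and $U_{n+1}$ are both less than $\frac12n^{-1/2}$ for infinitely many $n$. If \eqref{eq:iid} held with $\gamma=1/2$, then $g^nz\to z$ and $g^{n+1}z\to z$ along these $n$. This would give $gz=z$, which almost surely is false. \qed

\section{Proof of Theorems~\ref{thm:ea} and \ref{thm:rec}}\label{sec:BC}

Take the coupling of Theorem~\ref{thm:iid} with $\gamma=3/4$ and $A=10$, and put
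\[
D_n=\min_{1\le k\le n}|g^kz-z|,\qquad m_n=\min_{1\le k\le n}U_k.
\]
Then $F(D_n)=\min_{k\le n}Y_k$. Since $z$ is interior to $J$ and $D_n\to0$ (by Theorem~\ref{thm:iid}), we have $d_N(z)=D_{\lfloor N/p\rfloor}$ for large $N$. All assertions below hold almost surely for large $n$.

\subsection{Comparison of the minima}

By the Borel--Cantelli lemma, $U_n\ge2n^{-2}$ and $n^{-2}\le m_n\le n^{-9/10}$. By \eqref{eq:iid}, also $Y_n\ge n^{-2}$. All $U_k$ and $Y_k$ are positive. So if $k\le n$ and $\min\{U_k,Y_k\}\le2n^{-9/10}$, then $k\ge n^{2/5}$. Since $2n^{-9/10}+n^{-4}<k^{-3/4}$, we get from \eqref{eq:iid} that
\begin{equation}\label{eq:close}
k\le n,\quad\min\{U_k,Y_k\}\le2n^{-9/10}\quad\Longrightarrow\quad|U_k-Y_k|\le n^{-4}.
\end{equation}
Apply this first to the index that minimises $U_k$, and then to the one that minimises $Y_k$. We obtain
\begin{equation}\label{eq:minima}
|F(D_n)-m_n|\le n^{-4}\le m_n^2.
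\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:rec}]
By independence and the Borel--Cantelli lemma, $|U_{n+1}-m_n|>3n^{-4}$. If $U_{n+1}<m_n$ or $Y_{n+1}<F(D_n)$, then \eqref{eq:close} gives $|U_{n+1}-Y_{n+1}|\le n^{-4}$. By \eqref{eq:minima}, the two inequalities are therefore equivalent.

As $F$ is strictly increasing near $0$, the set $\{q_k\}$ agrees, up to finitely many elements, with $p$ times the set of record times $q_1^*<q_2^*<\cdots$ of $(U_n)$. R\'enyi \cite{Ren} proved both assertions of the theorem for $q_k^*$. They are unaffected by the factor $p$ and by a bounded shift of the index.
\end{proof}

\subsection{The series test}

We use the Robbins--Siegmund criterion in the form due to Klass \cite{Kla}; see also \cite[Theorem~3.5.2]{EKM}. Let $(b_n)$ be eventually positive and non-increasing, with limit zero. Then the probability that $m_n<b_n$ for all large $n$ is one if
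\begin{equation}\label{eq:klass}
nb_n\to\infty\qquad\text{and}\qquad\sum_nb_ne^{-nb_n}<\infty,
\end{equation}
and zero otherwise.

\begin{proof}[Proof of Theorem~\ref{thm:ea}]
There are only countably many periods, so we fix $p$. Put $r_n'=r_{pn+p-1}$ and $\kappa=2p\rho(z)$. Then $z\in\Rea(sr_n)$ if and only if $D_n<sr_n'$ for all large $n$. By (P2) and \eqref{eq:minima},
\begin{equation}\label{eq:linear}
|\kappa D_n-m_n|\le Cm_n^{3/2}.
\end{equation}
The number $\kappa$ depends on $t$ and need not be independent of $(U_n)$. We therefore reduce to countably many fixed sequences.

Let $\mathcal C$ be the set of $c>0$ for which $b_n=cr_n'$ satisfies \eqref{eq:klass}. If $c\in\mathcal C$, then every larger number is in $\mathcal C$. The sequences
\[
b_n^\pm(c)=cr_n'\pm(cr_n')^{5/4}
\]
are eventually positive and non-increasing, and they satisfy \eqref{eq:klass} exactly when $c\in\mathcal C$. Indeed, the indices with $cr_n'\ge n^{-9/10}$ contribute a finite amount to all three series, and for the other indices $n(cr_n')^{5/4}\le n^{-1/8}$.

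Let $\mathcal D$ consist of the positive rationals, together with $\inf\mathcal C$ if this is positive and finite. Almost surely, the criterion gives the correct answer for all the sequences $b^\pm(c)$ with $c\in\mathcal D$.

If $\kappa s\in\mathcal C$, choose $c\in\mathcal C\cap\mathcal D$ with $c\le\kappa s$. Then $m_n<b_n^-(c)$ for all large $n$, and \eqref{eq:linear} gives $\kappa D_n<cr_n'\le\kappa sr_n'$. If $\kappa s\notin\mathcal C$, choose $c\in\mathcal D\setminus\mathcal C$ with $c\ge\kappa s$. Then $m_n\ge b_n^+(c)$ infinitely often. For large such $n$, \eqref{eq:linear} gives $\kappa D_n\ge cr_n'\ge\kappa sr_n'$, since $u-Cu^{3/2}$ is increasing near $0$. Thus $z\in\Rea(sr_n)$ if and only if $\kappa s\in\mathcal C$.

It remains to remove the period. By monotonicity, $nr_n'\to\infty$ if and only if $Nr_N\to\infty$. Assume that this holds, and put $e_N=r_N\exp(-2\rho(z)sNr_N)$. For $b_n=\kappa sr_n'$, the $n$-th term in \eqref{eq:klass} is comparable to $e_{pn+p-1}$. The function $r\mapsto r\exp(-2\rho(z)sNr)$ decreases for $r\ge1/(2\rho(z)sN)$. Hence $e_N\le Ce_{N'}$ for large $N$ and $N\le N'\le N+p$. So $\sum_ne_{pn+p-1}$ converges if and only if $\sum_Ne_N$ does.
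\end{proof}

\section{Proof of Theorem~\ref{thm:asip}}\label{sec:D}

We work in setting (I). Apply Lemma~\ref{lem:patch} to the increments of a Brownian path over the intervals $[n,n+1]$, which are independent and identically distributed. Changing finitely many of them eventually changes the path by a constant. So it suffices to prove the estimate on $\{t\in E\}$, with $t$ uniform in $T$, and we are free to subdivide $E$.

\subsection{The variance}

For $t\in E$, put
\[
\psi_t=\sum_{i=1}^p\varphi\circ f_t^i-p\int\varphi\dd\mu_t,\qquad\chi_j(t)=\int\psi_t\cdot\psi_t\circ g_t^j\dd\nu_t .
\]
Then $\int\psi_t\dd\nu_t=0$. By approximation with Lipschitz functions, (F3) and (P4) extend to H\"older functions, with other values of $\theta$ and $\beta$. Together with \eqref{eq:freeze}, this gives for $s,t\in E$
\[
\sup|\psi_s-\psi_t|\le C|s-t|^\beta,\qquad|\chi_j(t)|\le C\theta^j,\qquad|\chi_j(s)-\chi_j(t)|\le C^{j+1}|s-t|^\beta.
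\]
It follows that $\varsigma_t^2=\chi_0(t)+2\sum_{j\ge1}\chi_j(t)$ is H\"older continuous on $E$, and that
\begin{equation}\label{eq:var}
\int\Bigl(\sum_{j<\ell}\psi_t\circ g_t^j\Bigr)^2\dd\nu_t=\varsigma_t^2\ell+O(1)
\end{equation}
uniformly in $t$ and $\ell$. Since $\mu_t$ is the average of the images of $\nu_t$ under $f_t,\dots,f_t^p$, we have $\varsigma_t^2=p\sigma_t^2$. After subdividing $E$, we may assume that $\varsigma_t$ either vanishes on $E$ or is bounded away from zero there.

\subsection{Approximation by a martingale}

For large $k$, put $v_k=\lfloor k^{4/3}\rfloor$ and $u_k=v_{k-1}+\lceil(2\log k)^3\rceil$. The blocks $I_k$ have length $\ell_k\asymp k^{1/3}$. They are separated, and so are the gaps between them. Apply Proposition~\ref{prop:transfer} to $(I_k)$ and put
\[
X_k=\sum_{j=0}^{\ell_k-1}\psi_{t_k}(g_{t_k}^jy_k).
\]
By (a), these are martingale differences with $|X_k|\le C\ell_k$. By (b), $X_k$ differs negligibly from $\sum_{j\in I_k}\psi_t(\xi_j(t))$, almost surely on $\{t\in E\}$.

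The same construction for the gaps gives martingale differences bounded by $C(\log k)^3$. So for almost every $t\in E$, the first $k$ gaps contribute $O(k^{1/2+\eps})$ to the sum of $\psi_t(\xi_j(t))$. An incomplete block or gap contributes $O(k^{1/3})$. Hence, for $v_k\le n<v_{k+1}$,
\begin{equation}\label{eq:mart}
\sum_{j=0}^{n-1}\psi_t(\xi_j(t))=\sum_{i\le k}X_i+O(k^{1/2+\eps}).
\end{equation}
Note that $k^{1/2}\asymp n^{3/8}$.

\subsection{Embedding}

If $\varsigma$ vanishes on $E$, then $\EE X_i^2\le C$ by \eqref{eq:var}. So $\sum_{i\le k}X_i=O(k^{1/2+\eps})$ almost surely, and any Brownian motion will do.

Otherwise, $X_i/\varsigma_{t_i}$ are martingale differences with conditional variance $\ell_i+O(1)$, where the bound on the error is deterministic. Their fourth moments are at most $C\ell_i^3\le Ci$. By the Skorokhod embedding for martingales \cite[Theorem~A.1]{HH}, after extending the space there are a Brownian motion $W_0$ and times $\tau_i\ge0$ with
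\[
\sum_{i\le k}\frac{X_i}{\varsigma_{t_i}}=W_0\Bigl(\sum_{i\le k}\tau_i\Bigr).
\]
Here the conditional mean of $\tau_i$ given the past of the embedding is $\ell_i+O(1)$, and $\EE\tau_i^2\le Ci$. Since $\sum_ii/i^{2+2\eps}<\infty$, the martingale strong law gives
\[
\sum_{i\le k}\tau_i=\sum_{i\le k}\ell_i+O(k^{1+\eps})=n+O(k^{1+\eps})\qquad(v_k\le n<v_{k+1}).
\]
By the standard bound on Brownian increments, $W_0(\sum_{i\le k}\tau_i)=W_0(n)+O(k^{1/2+\eps})$. On $\{t\in E\}$, the differences $\varsigma_{t_i}-\varsigma_t$ are negligible by (b). So \eqref{eq:mart} becomes
\[
\sum_{j=0}^{n-1}\psi_t(\xi_j(t))=\varsigma_tW_0(n)+O(n^{3/8+\eps}).
\]
For $n=\lfloor N/p\rfloor$, the left side equals $\sum_{j=1}^N\varphi(f_t^j(0))-N\int\varphi\dd\mu_t+O(1)$. The theorem follows with $W(u)=\sqrt p\,W_0(u/p)$. \qed

\end{document}
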